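\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\H{\mathbb{H}}
\def\S{\mathbb{S}}
\def\P{\mathbb{P}}
\def\Md{\mathbb{M}^d}
\def\bC{\mathbf{C}}
\def\x{\mathbf{x}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\begin{document}

\title{The Critical Euclidean Dimension for Compactly Supported Covariance
Matrix Functions on Compact Two-Point Homogeneous Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An isotropic covariance matrix function in $\R^d$ supported in $[0,\pi]$ is
known to remain valid on $\S^d$ and $\P^d(\R)$ if $d$ is odd, while this fails
on $\S^d$ if $d$ is even. With the Euclidean dimension $D$ taken as a real
parameter, a critical value is determined here for every compact two-point
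homogeneous space. Above it the transfer holds for small supports, and below it
the transfer fails for every support. The critical value is $3$ for $\S^2$, is
$1+2\log_23$ for $\S^4$, and exceeds an even $d$ by an exponentially small
amount. For supports in $[0,\pi]$, $D=d+\frac12$ suffices on spheres and real
projective spaces of even dimension $d\ge4$, and $d+1$ is the least integer that
suffices on the complex, quaternionic and Cayley planes. On $\P^d(\C)$ and
$\P^d(\H)$ a second obstruction forces $D\ge\frac32d-2$ and $D\ge\frac32d-5$,
respectively.
\end{abstract}

\section{Introduction}

Let $\Md$ be a compact two-point homogeneous space of dimension $d\ge2$, with its
geodesic distance $\rho$ scaled so that the diameter is $\pi$. The five families
of such spaces are listed in Table \ref{tab}, along with the parameters of the
Jacobi polynomials $P_n^{(\alpha,\beta)}$ that are their spherical functions
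\cite{Gangolli}. We write
\[
a=\alpha+\tfrac12=\tfrac{d-1}2,\qquad b=\beta+\tfrac12,\qquad q=\alpha-\beta,
\qquad p_n=P_n^{(\alpha,\beta)}/P_n^{(\alpha,\beta)}(1).
\]

\begin{table}[h]
\centering
\caption{The five families, with $\alpha=\frac{d-2}{2}$ in each case}\label{tab}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
$\Md$ & $\S^d$ & $\P^d(\R)$ & $\P^d(\C)$ & $\P^d(\H)$ & $\P^{16}(Cay)$\\
\hline
$d$ & $2,3,\dots$ & $2,3,\dots$ & $4,6,\dots$ & $8,12,\dots$ & $16$\\
$\beta$ & $\frac{d-2}2$ & $-\frac12$ & $0$ & $1$ & $3$\\
\hline
\end{tabular}
\end{table}

For a continuous $m\times m$ symmetric matrix function $\bC$ on $[0,\pi]$, put
\[
\mathbf H_n=\int_0^\pi\bC(\vartheta)W_n(\vartheta)\,d\vartheta,\qquad
W_n(\vartheta)=p_n(\cos\vartheta)\Bigl(2\sin\frac\vartheta2\Bigr)^{2a}
\Bigl(\cos\frac\vartheta2\Bigr)^{2b}.
\]
The integral operator with kernel $\bC(\rho(\x_1,\x_2))$ acts on the $n$th
eigenspace of the Laplacian as a positive multiple of $\mathbf H_n$. Hence this
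kernel is the covariance matrix function of a Gaussian or elliptically contoured
random field on $\Md$ exactly when every $\mathbf H_n$ is nonnegative definite
(compare \cite[Theorem 1]{LuMa}). For a scalar function $g$ we write $h_n(g)$ in
place of $\mathbf H_n$.

For real $D\ge1$ let
$\Omega_D(\omega)=\Gamma(\frac D2)(2/\omega)^{D/2-1}J_{D/2-1}(\omega)$. For
$0<R\le\pi$, denote by $\Phi_D(R)$ the class of functions that vanish on
$[R,\infty)$ and have the form
\[
\bC(\vartheta)=\int_0^\infty\Omega_D(\vartheta\omega)\,d\mathbf F(\omega),
\]
where $\mathbf F$ is a finite measure whose values are symmetric nonnegative
definite matrices. For an integer $D$, these are the continuous isotropic
covariance matrix functions in $\R^D$ supported in $[0,R]$. The classes shrink as
$D$ increases, by Sonine's integral. We say that $\Phi_D(R)$ \emph{transfers to}
$\Md$ if $\bC(\rho(\x_1,\x_2))$ is a covariance matrix function on $\Md$ for each
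of its members. Since $\mathbf u'\mathbf H_n\mathbf u=h_n(\mathbf u'\bC\mathbf u)$
for $\mathbf u\in\R^m$, this property does not depend on $m$.

Gneiting \cite{Gneiting} showed that $\Phi_3(\pi)$ transfers to $\S^3$. Nie and Ma
\cite{NieMa} extended this to all odd-dimensional spheres and conjectured it on
$\Md$; another proof for spheres is in \cite{FengGe}. Lu and Ma
\cite[Theorem 4]{LuMa} proved, for matrix functions, that
\begin{equation}\label{LM}
\Phi_d(\pi)\text{ transfers to }\S^d\text{ and to }\P^d(\R)\text{ when $d$ is odd,}
\end{equation}
and Lu \cite{Lu} obtained strict positive definiteness. For even $d$, it follows
by restriction that $\Phi_{d+1}(\pi)$ transfers to these two spaces. Recently Ge
\cite{Ge} and, independently, Huang and Zhang \cite{HZ} showed that $\Phi_d(R)$
does not transfer to an even-dimensional $\S^d$ for any $R$. These results leave
the interval $d<D<d+1$ open, and we know of no transfer theorem for the other
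three families.

The critical value of $D$ is determined in Section 2 for all five families.
Section 3 deals with supports of a prescribed size, including $R=\pi$. The
formulas behind these results are stated in Section 4, and Section 5 contains the
proofs.

\section{The critical dimension of $\Md$}

For $\kappa\ge0$ consider
\[
\Lambda_\kappa(y)=y^{-\kappa}(1-e^{-y})^a(1+e^{-y})^b,\qquad y>0 .
\]
Complete monotonicity is preserved by products and pointwise limits. So the values
of $\kappa$ for which $\Lambda_\kappa$ is completely monotone form a closed
half-line $[\kappa_*,\infty)$, which Theorem \ref{t2} shows to be nonempty. We call
\[
D_*=2\kappa_*+1
\]
the \emph{critical dimension} of $\Md$.

\begin{theorem}\label{t1}
Let $\Md$ be any of the spaces in Table \ref{tab}.
\begin{itemize}
\item[\textup{(i)}] If $D<D_*$, then $\Phi_D(R)$ does not transfer to $\Md$ for
any $R\in(0,\pi]$.
\item[\textup{(ii)}] If $D>D_*$, then there is an $R>0$ such that $\Phi_D(R)$
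transfers to $\Md$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{t2}
The critical dimension has the following properties.
\begin{itemize}
\item[\textup{(i)}] $D_*=d$ for odd $d$, and $d<D_*\le d+1$ for even $d$.
\item[\textup{(ii)}] $D_*=3$ for $\S^2$ and $\P^2(\R)$, and
$D_*=1+2\log_23=4.1699\ldots$ for $\S^4$ and $\P^4(\R)$.
\item[\textup{(iii)}] $D_*-d\le Cd^2(2/\pi)^{d/2}$ for all five families, with an
absolute constant $C$.
\end{itemize}
\end{theorem}

In particular, $\Phi_d(R)$ fails to transfer to every even-dimensional $\Md$, and
the failure persists slightly above $d$. For spheres, the case $D=d$ is the
negative answer of \cite{Ge,HZ}. The counterexamples there localize the Fourier
transform without enlarging the support, so as to make $h_2$ negative. Ours also
localize the transform, but act on $h_n$ with $n\to\infty$.

For odd $d$ and for $d=2$, the transfer holds at $D=D_*$ with $R=\pi$, by
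\eqref{LM}. For even $d\ge4$ we do not decide the endpoint $D=D_*$.

\section{Covariance matrix functions with a prescribed support}

The next theorem keeps the support condition of \eqref{LM}. Part (i) weakens the
known hypothesis $D=d+1$, and Part (ii) covers the remaining families.

\begin{theorem}\label{t3}
The class $\Phi_D(\pi)$ transfers to $\Md$ in each of the following cases:
\begin{itemize}
\item[\textup{(i)}] $\Md$ is $\S^d$ or $\P^d(\R)$ with even $d\ge4$, and
$D\ge d+\frac12$;
\item[\textup{(ii)}] $\Md$ is $\P^d(\C)$, $\P^d(\H)$ or $\P^{16}(Cay)$, and
$D\ge4q+1$.
\end{itemize}
\end{theorem}

In view of Theorem \ref{t2} (iii), one might expect $D=d+1$ to be enough on every
space. This is false, because of an obstruction at the points at distance $\pi$.
The following theorem gives the exact threshold for the coefficients of high
degree, for every support radius.

\begin{theorem}\label{t4}
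Let $D^\sharp=\max\{D_*,3q+1\}$ if $R=\pi$ and $\Md$ is $\P^d(\C)$, $\P^d(\H)$ or
$\P^{16}(Cay)$, and let $D^\sharp=D_*$ in all other cases.
\begin{itemize}
\item[\textup{(i)}] If $D<D^\sharp$, then for infinitely many $n$ there is a
smooth scalar $g_n\in\Phi_D(R)$ with $h_n(g_n)<0$.
\item[\textup{(ii)}] If $D>D^\sharp$, then there is an $n_0$ such that
$\mathbf H_n$ is nonnegative definite for all $n\ge n_0$ and all $\bC\in\Phi_D(R)$.
\end{itemize}
\end{theorem}

For integer dimensions, Theorems \ref{t1}--\ref{t4} and \eqref{LM} give the
following.

\begin{corollary}
Let $k$ be the least integer such that every continuous isotropic covariance matrix
function in $\R^k$ supported in $[0,\pi]$ yields one on $\Md$.
\begin{itemize}
\item[\textup{(i)}] On $\S^d$ and $\P^d(\R)$, $k=d$ for odd $d$ and $k=d+1$ for
even $d$.
\item[\textup{(ii)}] On $\P^4(\C)$, $\P^8(\H)$ and $\P^{16}(Cay)$, $k$ equals $5$,
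$9$ and $17$, respectively.
\item[\textup{(iii)}] On $\P^d(\C)$ with $d\ge6$, $\frac32d-2\le k\le2d-3$. On
$\P^d(\H)$ with $d\ge12$, $\frac32d-5\le k\le2d-7$.
\end{itemize}
\end{corollary}

Thus $k-d$ is unbounded. The exact value of $k$ in (iii) remains open. By Theorem
\ref{t4} (ii), a larger lower bound for real $D$ could only come from finitely
many coefficients.

\section{Jacobi coefficients in terms of the Hankel transform}

From now on $m=1$, $D>1$, and
\[
\kappa=\tfrac{D-1}2,\qquad \delta=\kappa-a=\tfrac{D-d}2,\qquad
\lambda=\tfrac{a+b}2,\qquad \ell=n+a+b .
\]
The letters $c$ and $C$ denote positive constants independent of $n$ and $g$.
Estimates involving a power of $n$ are meant for $n\ge1$.

For $g\in\Phi_D(R)$, the Hankel transform
$\hat g(t)=c_D\int_0^Rg(\vartheta)\Omega_D(t\vartheta)\vartheta^{D-1}d\vartheta$
is an even entire function of exponential type at most $R$. It is bounded and
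nonnegative on $\R$, and $\hat g(t)t^{2\kappa}dt$ is a multiple of the finite
measure $dF$. Conversely, by the Paley--Wiener theorem for the Hankel transform
\cite{Trimeche}, an even entire function of type at most $R$ that is nonnegative
and rapidly decreasing on $\R$ is the transform of a smooth $g\in\Phi_D(R)$. By
Poisson's integral for $\Omega_D$, we may fix $c_D>0$ so that
\begin{equation}\label{poisson}
\int_0^\pi g(\vartheta)\cos k\vartheta\,d\vartheta
=\frac1{\Gamma(\kappa)}\int_k^\infty\hat g(t)(t^2-k^2)^{\kappa-1}\,2t\,dt .
\end{equation}

Write $W_n(\vartheta)=\sum_{k\ge0}c_{n,k}\cos k\vartheta$ on $[0,\pi]$ and
$(1-z)^a(1+z)^b=\sum_{j\ge0}\gamma_jz^j$, and define
\[
\sigma_n(t)=\frac1{\Gamma(\kappa)}\sum_{k<t}c_{n,k}(t^2-k^2)^{\kappa-1},\qquad
M_\kappa(v)=\frac1{\Gamma(\kappa)}\sum_{j<v}\gamma_j(v-j)^{\kappa-1}.
\]
The Laplace transform of $M_\kappa$ is $\Lambda_\kappa$. By Bernstein's theorem,
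$M_\kappa\ge0$ almost everywhere if and only if $\kappa\ge\kappa_*$. For $b=0$,
$M_a$ is the fractional B-spline of Unser and Blu \cite{UB}. Part (i) of the first
lemma is a fractional form of the divided difference formula in \cite{LuMa}.

\begin{lemma}\label{l1}
\begin{itemize}
\item[\textup{(i)}] $c_{n,k}=0$ for $k<n$, and
$h_n(g)=\int_0^\infty\hat g(t)\sigma_n(t)\,2t\,dt$ for $g\in\Phi_D(\pi)$.
\item[\textup{(ii)}] $|c_{n,k}|\le Cn^{-a}$, and $n^ac_{n,n+j}\to c\gamma_j$ as
$n\to\infty$. Hence, for $\kappa>1$, $n^{1-\delta}\sigma_n(n+v)\to cM_\kappa(v)$
locally uniformly in $v\ge0$.
\end{itemize}
\end{lemma}

In the rest of this section $d$ is even, so that $2a$ is odd, and $2b$ is odd or
zero. For $s>\ell$ put
\[
U(s)=\int_0^\infty|W_n(iy)|e^{-sy}dy,\qquad
V(s)=\int_0^\infty|W_n(\pi+iy)|e^{-sy}dy,
\]
except that $V=0$ when $b=0$.

\begin{lemma}\label{l2}
\begin{itemize}
\item[\textup{(i)}] $U$ and $V$ are even rational functions with poles in
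$[-\ell,\ell]$, and their Laurent coefficients at infinity are nonnegative.
\item[\textup{(ii)}] $U(t)+V(t)\le Cn^{-a}/(t-\ell)$ for $t>\ell$.
\item[\textup{(iii)}] For $|s|\ge4\ell$,
$U(s)=\Gamma(2a+1)s^{-2a-1}(1+O(\ell/|s|))$. If $b>0$, also
$V(s)=\chi_ns^{-2b-1}(1+O(\ell/|s|))$, where $\chi_n\asymp n^{-q}$.
\item[\textup{(iv)}] $U(t)\ge\Gamma(2a+1)\,t\,(t^2-n^2)^{-a-1}$ for $t>\ell$.
\end{itemize}
\end{lemma}

The next lemma splits $\sigma_n$ into a smooth part and an oscillating part, in the
manner of the Abel--Plana formula. Let $Q$ be the part of the closed first quadrant
where $|t|\ge\ell+1$. Let $\varepsilon=(-1)^{a+1/2}$ and, if $b>0$,
$\varepsilon_n=(-1)^{n+b+1/2}$. For $\kappa>1$ and $t\in Q$ define
\begin{equation}\label{E}
E_n(t)=\frac2{\pi\Gamma(\kappa)}\int_t^{t+i\infty}
\frac{\varepsilon e^{i\pi s}U(s)+\varepsilon_nV(s)}{\sin\pi s}\,
(t^2-s^2)^{\kappa-1}ds .
\end{equation}
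For real $t\ge\ell+1$ set $\tau_n(t)=\sigma_n(t)-\Im E_n(t)$.

\begin{lemma}\label{l3}
Let $\kappa>1$ and $\delta>0$.
\begin{itemize}
\item[\textup{(i)}] $\tau_n(t)=c\,t^{2\delta-2}(1+O(\ell/t))$ for $t\ge4\ell$. If
$\delta<1$, then for all $t\ge\ell+1$,
\begin{equation}\label{tau}
\tau_n(t)=\frac{2\sin\pi\delta}{\pi\Gamma(\kappa)}
\int_t^\infty U(s)(s^2-t^2)^{\kappa-1}ds\ \ge\ c\,(t^2-n^2)^{\delta-1}.
\end{equation}
\item[\textup{(ii)}] $|E_n(t)|\le Ce^{-\pi\Im t}|t|^{\kappa-1}(U+V)(|t|)$ for
$t\in Q$.
\item[\textup{(iii)}] If $g\in\Phi_D(\pi)$ and $\mathcal A$ is an arc in $Q$ from a
real point $t_1$ to the imaginary axis, then
\begin{equation}\label{split}
h_n(g)=\int_0^{t_1}\hat g\,\sigma_n\,2t\,dt+\int_{t_1}^\infty\hat g\,\tau_n\,2t\,dt
+\Im\int_{\mathcal A}\hat g\,E_n\,2t\,dt .
\end{equation}
\end{itemize}
\end{lemma}

\begin{lemma}\label{l4}
On $\S^4$, $\sigma_n\ge0$ for all $n$ if $\kappa=\frac74$, and $M_\kappa\ge0$ if
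$\kappa=\log_23$.
\end{lemma}

\section{Proofs}

\subsection{Proof of Lemma \ref{l1}}

(i) Since $W_n$ is smooth on $[0,\pi]$, $\sum_k|c_{n,k}|$ converges. Orthogonality
gives $c_{n,k}=0$ for $k<n$. Now integrate the cosine series of $W_n$ against $g$
and use \eqref{poisson}.

(ii) By Theorems 7.32.2 and 8.21.8 of \cite{Szego},
\begin{equation}\label{darboux}
n^a\sqrt{W_0(\vartheta)}\,|p_n(\cos\vartheta)|\le C,\qquad 0\le\vartheta\le\pi,
\end{equation}
and $n^a\sqrt{W_0}\,p_n(\cos\vartheta)=c\cos((n+\lambda)\vartheta-a\pi/2)+o(1)$ at
each interior point. The first fact bounds $c_{n,k}$. Moreover,
\[
\sqrt{W_0(\vartheta)}\,e^{i(\lambda\vartheta-a\pi/2)}
=2^{-b}(1-e^{i\vartheta})^a(1+e^{i\vartheta})^b .
\]
Dominated convergence and the Riemann--Lebesgue lemma therefore give
\[
n^ac_{n,n+j}\to\frac c\pi\Re\int_0^\pi(1-e^{i\vartheta})^a(1+e^{i\vartheta})^b
e^{-ij\vartheta}d\vartheta=c\gamma_j .
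\]

\subsection{Proof of Lemma \ref{l2}}

(i) For $y>0$,
\begin{align*}
|W_n(iy)|&=(2\sinh\tfrac y2)^{2a}(\cosh\tfrac y2)^{2b}\,p_n(\cosh y),\\
|W_n(\pi+iy)|&=(2\cosh\tfrac y2)^{2a}(\sinh\tfrac y2)^{2b}\,|p_n(-\cosh y)| .
\end{align*}
The first function, and the second if $b>0$, is a finite combination of
$\sinh\mu y$ with $0<\mu\le\ell$. Their Taylor coefficients are nonnegative,
because the zeros of $p_n$ lie in $(-1,1)$. Taking Laplace transforms proves (i).

(ii) The function $(1-z)^a(1+z)^bz^np_n((z+z^{-1})/2)$ is analytic in the unit disc
and continuous on its closure. By \eqref{darboux} and the maximum principle, it is
bounded there by $Cn^{-a}$. At $z=\pm e^{-y}$ this shows that both functions above
are at most $Cn^{-a}e^{\ell y}$.

(iii) The function $f(y)=p_n(\cosh y)$ is nondecreasing and satisfies
\[
f''+(a\coth\tfrac y2+b\tanh\tfrac y2)f'=n(n+2\lambda)f .
\]
Thus $f''\le(n+\lambda)^2f$, and $1\le f\le e^{(n+\lambda)y}$. The same holds for
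$p_n(-\cosh y)/p_n(-1)$, with $a$ and $b$ interchanged. Hence both
$|W_n(iy)|/y^{2a}$ and $|W_n(\pi+iy)|/(4^q|p_n(-1)|y^{2b})$ lie between $1$ and
$e^{2\ell y}$. Since $|p_n(-1)|=(\beta+1)_n/(\alpha+1)_n\asymp n^{-q}$, this proves
(iii) for real $s\ge4\ell$. Part (i) extends it to complex $s$.

(iv) The terms of
$p_n(\cosh y)={}_2F_1(-n,n+\alpha+\beta+1;\alpha+1;-\sinh^2\frac y2)$ are positive
and nondecreasing in $\beta$. For $\beta=-\frac12$ this is the normalized
ultraspherical polynomial of degree $2n$ at $\cosh\frac y2$. Let $\mathrm E$ denote
the mean over $\varphi\in[0,\pi]$ with weight $\sin^{2\alpha}\varphi$. Laplace's
integral and the convexity of the exponential give
\[
p_n(\cosh y)\ge\mathrm E\,(\cosh\tfrac y2+\sinh\tfrac y2\cos\varphi)^{2n}
\ge\mathrm E\,e^{ny\cos\varphi}=\Omega_d(iny).
\]
Termwise integration shows that the Laplace transform of $y^{2a}\Omega_d(iny)$ is
$\Gamma(2a+1)t(t^2-n^2)^{-a-1}$.

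\subsection{Proof of Lemma \ref{l3}}

(i) For $s>\ell$, move the path of $\int_0^\pi W_n(\vartheta)e^{is\vartheta}d\vartheta$
to the vertical rays above $0$ and $\pi$, multiply by $e^{-i\pi s}$, and take real
parts. The result is
\[
\int_0^\pi W_n(\vartheta)\cos s(\pi-\vartheta)\,d\vartheta
=\varepsilon U(s)\cos\pi s+\varepsilon_nV(s).
\]
The cosine expansion of $\cos s(\pi-\vartheta)$ turns this into the identity of
meromorphic functions
\[
\sum_k\frac{c_{n,k}}{s^2-k^2}
=\frac{\varepsilon U(s)\cos\pi s+\varepsilon_nV(s)}{s\sin\pi s}.
\]
Multiply by $(t^2-u)^{\kappa-1}$, where $u=s^2$, and integrate over $|u|=t^2$. With
$\mathcal C$ the quarter circle from $t$ to $it$, we get
\[
\sigma_n(t)=\frac2{\pi\Gamma(\kappa)}\Im\int_{\mathcal C}
\frac{\varepsilon U(s)\cos\pi s+\varepsilon_nV(s)}{\sin\pi s}(t^2-s^2)^{\kappa-1}ds .
\]
Insert $\cot\pi s=-i+e^{i\pi s}/\sin\pi s$. The integrand of \eqref{E} decays
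exponentially in $\Im s$, and its integral along the imaginary axis is real. It
therefore contributes $\Im E_n(t)$, and
\begin{equation}\label{tauC}
\tau_n(t)=-\frac{2\varepsilon}{\pi\Gamma(\kappa)}\Re\int_{\mathcal C}
U(s)(t^2-s^2)^{\kappa-1}ds .
\end{equation}

If $\delta<1$, this integrand is $O(|s|^{2\delta-3})$. We may continue the path to
$i\infty$, which adds a purely imaginary number, and then rotate it onto
$[t,\infty)$. There $(t^2-s^2)^{\kappa-1}=e^{-i\pi(\kappa-1)}(s^2-t^2)^{\kappa-1}$,
and $-\varepsilon\cos\pi(\kappa-1)=\sin\pi\delta$. This proves the identity in
\eqref{tau}. The inequality follows from Lemma \ref{l2} (iv) and the beta integral.

Write $U(s)=\sum_ju_js^{-2a-1-2j}$. For $\delta<1$, the beta integral also gives
\[
\tau_n(t)=\frac{t^{2\delta-2}}{\Gamma(\delta)}\sum_{j\ge0}
\frac{(1-\delta)_j}{\Gamma(a+1+j)}\,u_jt^{-2j}.
\]
Both this series and \eqref{tauC} are real analytic in $\kappa$, so the formula
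holds for all $\delta>0$. The quotients in the sum are bounded in $j$, and
$\sum_{j\ge1}u_jt^{-2j}=O(\ell/t)$ for $t\ge4\ell$ by Lemma \ref{l2} (iii). This
proves (i).

(ii) On the path $s=t+iy$ we have $|s|\ge|t|$, so $|U(s)|\le U(|t|)$ and
$|V(s)|\le V(|t|)$. Also $|\sin\pi s|\ge e^{\pi\Im t}\sinh\pi y$ and
$t^2-s^2=y(y-2it)$. These facts give (ii). They also show that $E_n$ is continuous
on $Q$ and analytic in its interior.

(iii) We have $\hat g=\hat g*k$ for a Schwartz function $k$, and
$\hat g(t)|t|^{2\kappa}$ is integrable. So $\hat g(t)=O(|t|^{-2\kappa})$ on $\R$.
By the Phragm\'en--Lindel\"of principle, $\hat g(t)=O(|t|^{-2\kappa}e^{\pi\Im t})$
in $Q$. Then $t\hat g(t)E_n(t)=O(|t|^{-\kappa-2})$ in $Q$ by (ii). Consequently
$\int_{t_1}^\infty\hat gE_n2t\,dt$ may be taken along $\mathcal A$ and then up the
imaginary axis. On that axis $\hat g$, $E_n$ and $t\,dt$ are real. Together with
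Lemma \ref{l1} (i), this proves \eqref{split}.

\subsection{Proof of Lemma \ref{l4}}

On $\S^d$, Gegenbauer's connection formula \cite[(18.18.16)]{Olver}, in its
Chebyshev limit, gives $c_{n,n+2j+1}=0$ and
\begin{equation}\label{geg}
c_{n,n+2j}=C_{n,a}\,(n+2j)\frac{(-a)_j\,\Gamma(n+j)}{j!\,\Gamma(n+j+a+1)},
\end{equation}
where $C_{n,a}>0$ and $n\Gamma(n)$ is read as $1$ for $n=j=0$. For $a=\frac32$ the
signs are $+,-,+,+,\dots$, and so are those of $\gamma_{2j}=(-a)_j/j!$.

\emph{Reduction to the nodes.} Let $S(x)=\sum_jr_j(x-x_j)_+^p$, where $0<p<1$,
$x_0<x_1<\cdots$, $r_1<0$, and $r_j>0$ for $j\ne1$. For $x>x_1$ put
$\xi=1/(x-x_1)$, so that
\[
\xi^pS(x)=r_1+\sum_{j\ne1}r_j\bigl(1+(x_1-x_j)\xi\bigr)_+^p .
\]
This is increasing in $\xi$ when $x\in(x_1,x_2]$, and concave in $\xi$ when
$x\in[x_j,x_{j+1}]$ with $j\ge2$. Hence $S\ge0$ as soon as $S(x_j)\ge0$ for all
$j\ge2$. With $p=\kappa-1$, it is thus enough to check $\sigma_n(n+2j)\ge0$ and
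$M_\kappa(2j)\ge0$ for $j\ge2$.

\emph{Distant nodes.} Let $\frac32<\kappa<2$ and $v=t-\ell=t-n-3\ge1$. Here $V=U$
and $|W_n(iy)|=p_n(\cosh y)\sinh^3y$. By Laplace's integral, $e^{-ny}p_n(\cosh y)$
is nonincreasing, and hence so is $y^{-3}e^{-\ell y}|W_n(iy)|$. It follows that
$v^4U(\ell+v)$ is nondecreasing, so $U(t+y)\ge U(t)(1+y/v)^{-4}$ for $y\ge0$. Put
$K=\frac2\pi U(t)(2t)^{\kappa-1}$. From \eqref{tau} and $\Gamma(4-\kappa)\ge1$,
\[
\tau_n(t)\ge K\,\frac{v^\kappa\sin\pi\delta}6 .
\]
From \eqref{E} and $\zeta(x)\le x/(x-1)$,
\[
|E_n(t)|\le\frac K{\Gamma(\kappa)}\int_0^\infty\frac{2y^{\kappa-1}}{e^{\pi y}-1}
\Bigl(1+\frac{(\kappa-1)y}{2t}\Bigr)dy
\le\frac K{\pi^\kappa}\Bigl(\frac{2\kappa}{\kappa-1}+\frac{\kappa^2-1}{\pi t}\Bigr).
\]
For $\kappa=\frac74$ and $v\ge3$, these give $\tau_n>0.80K$ and $|E_n|<0.65K$. So
$\sigma_n(n+2j)>0$ for $j\ge3$. For $\kappa=\log_23$ and $v\ge7$, they give
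$\tau_n>0.95K$ and $|E_n|<0.90K$. So $\sigma_n(n+2j)>0$ for $j\ge5$, and
$M_\kappa(2j)\ge0$ for $j\ge5$ by Lemma \ref{l1} (ii).

\emph{Remaining nodes.} Let $\kappa=\frac74$ and $x=1/(n+2)\le\frac12$. By
\eqref{geg}, $c_{n,n+2}/c_{n,n}=-3/(2+x)$. So $\sigma_n(n+4)\ge0$ is equivalent to
$2^{3/4}(2+x)\ge3(1+x)^{3/4}$, which follows from $(1+x)^{3/4}\le1+\frac34x$.

Let $\kappa=\log_23$, so that $2^p=\frac32$ and $3^p=1.9015\ldots$. At $j=2,3,4$
the values of $2^{-p}\Gamma(\kappa)M_\kappa(2j)$ are
\begin{equation}\label{nodes}
2^p-\tfrac32=0,\qquad 3^p-\tfrac{15}8>0,\qquad\tfrac{23}8-\tfrac32\,3^p>0 .
\end{equation}

\subsection{Proof of Theorem \ref{t2}}

(i) If $\kappa<a$, then $\Lambda_\kappa(0+)=0$, so $\kappa_*\ge a$. For odd $d$,
$\Lambda_a$ is a product of copies of the completely monotone functions
$(1-e^{-y})/y$ and $1+e^{-y}$. Hence $\kappa_*=a$.

For even $d$, $\Lambda_{a+1/2}$ is an integer power of $(1-e^{-y})/y$ times
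$(1-z)^{-1/2}(1+z)^b$, where $z=e^{-y}$. The last factor has nonnegative Taylor
coefficients: this is clear for $b=0$, and otherwise it equals
$(1+z)^{b+1/2}(1-z^2)^{-1/2}$. So $\kappa_*\le a+\frac12$.

The Laplace transform of a positive measure is singular at its abscissa of
convergence \cite[Chapter II, Theorem 5b]{Widder}. Since $\Lambda_a$ is analytic
along the whole real axis, complete monotonicity would make it entire. For even $d$
it has a branch point at $2\pi i$. Hence $\kappa_*>a$.

(ii) The functions $\Lambda_\kappa$ of $\S^d$ and $\P^d(\R)$ differ by a dilation
and a constant factor, so we consider spheres. On $\S^2$, $\gamma_2<0$, and
$M_\kappa(v)\to-\infty$ as $v\downarrow2$ if $\kappa<1$. With (i) this gives
$\kappa_*=1$. On $\S^4$, $M_\kappa(4)$ is a positive multiple of
$2^{\kappa-1}-\frac32$, so $\kappa_*\ge\log_23$. Lemma \ref{l4} gives equality.

(iii) We may assume that $d$ is even and large. As $1+e^{-y}$ is completely
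monotone, it suffices to treat $\Lambda_\kappa$ with $b=0$ and $b=\frac12$.
Constants in this proof are absolute. Write
\[
\Lambda_a(y)=\frac{(1-e^{-y})^{1/2}(1+e^{-y})^b}{y^{3/2}}\cdot
y\Bigl(\frac{1-e^{-y}}y\Bigr)^{\alpha}.
\]
The first factor is completely monotone by (i). The second is the Laplace transform
of the derivative of the cardinal B-spline on $[0,\alpha]$, and this derivative is
nonnegative on $[0,\alpha/2]$. Thus $M_a\ge0$ on $[0,\alpha/2]$.

With $G(t)=e^{i\lambda t}\Lambda_a(it)$, Fourier inversion gives
$M_a(\lambda+v)=\frac1{2\pi}\int_\R G(t)e^{itv}dt$. The function $G$ is locally
absolutely continuous, and
\begin{align*}
G(t)&=\Bigl(\frac{\sin(t/2)}{t/2}\Bigr)^a\Bigl(2\cos\frac t2\Bigr)^b,&&|t|<\pi,\\
|G(t)|+|G'(t)|&\le Ca\,(2/|t|)^a\,|\cos(t/2)|^{-1/2},&&|t|>\pi .
\end{align*}
For $|v|\le1$, the range $|t|\le1$ contributes at least $ca^{-1/2}$ to the integral,
and the rest is exponentially small. Since $\lambda\le\frac\alpha2+\frac12$, we
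conclude that $M_a\ge0$ on $[0,\lambda]$.

Put $\epsilon=a(2/\pi)^a$ and $r(v)=M_a(\lambda+v)-M_a(\lambda-v)$. Then $r$ is the
inverse Fourier transform of $2i\Im G$, which vanishes on $(-\pi,\pi)$. The $L^1$
and $L^{3/2}$ norms of $\Im G$ and $\Im G'$ are at most $C\epsilon$. Hence
$|r(v)|\le C\epsilon/(1+|v|)$. The Hausdorff--Young inequality gives
$\|(1+|v|)r\|_3\le C\epsilon$, so $\|r\|_1\le C\epsilon$ by H\"older's inequality.
From $2\int_0^\lambda M_a+\int_0^\infty r=\Lambda_a(0+)\ge1$ we obtain
$\int_0^\lambda M_a\ge\frac13$. Also $M_a(\lambda+v)\ge-|r(v)|$ for $v\ge0$.

For $0<\delta<1$, $M_{a+\delta}$ is the Riemann--Liouville integral of $M_a$ of
order $\delta$. It is therefore nonnegative on $[0,\lambda]$, and for $v>0$,
\[
\Gamma(\delta)M_{a+\delta}(\lambda+v)\ge\frac{(\lambda+v)^{\delta-1}}3
-\int_0^v|r(x)|(v-x)^{\delta-1}dx
\ge\Bigl(\frac1{3\lambda}-\frac{C\epsilon}\delta\Bigr)(1+v)^{\delta-1}.
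\]
The last step uses the pointwise bound on $r$ if $v\le2$, and a splitting of the
integral at $v/2$ otherwise. The choice $\delta=3C\lambda\epsilon$ proves (iii).

\subsection{Proof of Theorem \ref{t3}}

(i) We show that $\sigma_n\ge0$ on $\S^d$ for $\kappa=a+\frac14$ and all $n$. Lemma
\ref{l4} is the case $d=4$. Assume the claim for $a$, and indicate the parameter by
a superscript. By \eqref{geg},
$(k^2-n^2)c^{[a+1]}_{n,k}=-K\,c^{[a]}_{n+2,k}$, with $K>0$ independent of $k$. For
$u>n^2$ let
\[
S(u)=\sum_kc^{[a+1]}_{n,k}\Bigl(\frac{u-k^2}{u-n^2}\Bigr)_+^{\kappa}.
\]
Then
\[
S'(u)=-\frac{K\kappa}{(u-n^2)^{\kappa+1}}\sum_kc^{[a]}_{n+2,k}(u-k^2)_+^{\kappa-1}\le0,
\]
and $S(\infty)=W^{[a+1]}_n(0)=0$. So $S\ge0$, which is the claim for $a+1$. Lemma
\ref{l1} (i) now gives the transfer to $\S^d$.

By the quadratic transformation \cite[(4.1.5)]{Szego}, the coefficient $h_n(g)$ on
$\P^d(\R)$ is a positive multiple of the coefficient $h_{2n}$ of
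$g(2\,\cdot)\in\Phi_D(\pi/2)$ on $\S^d$. This gives the transfer to $\P^d(\R)$.

(ii) Take $D=4q+1$, so that $\kappa=2q$. On these spaces $\alpha\ge2\beta+1$, so
$\delta\ge\frac12$. By \eqref{LM} for $\P^D(\R)$, each $g\in\Phi_D(\pi)$ is a
uniformly convergent series of the $P_k^{(\kappa-1/2,-1/2)}(\cos\vartheta)$ with
nonnegative coefficients. It suffices to show that $h_n\ge0$ for each of these
polynomials. Sign problems of this kind were studied through recurrence relations
by Askey and Gasper \cite{AG}. We claim no novelty for this step, and include the
case needed.

The coefficient vanishes for $k<n$. For $k=n+j$, Rodrigues' formula shows that it
is a positive multiple of
\[
I_j=\int_{-1}^1r_j(x)\,w(x)\,dx,\qquad w(x)=(1-x)^{n+\alpha}(1+x)^{n+\beta},
\]
where $r_j=P_j^{(n+\kappa-1/2,\,n-1/2)}$. A second use of Rodrigues' formula makes
$I_j$ an integral of $\frac{d^j}{dx^j}[(1-x)^{-\delta}(1+x)^b]$ against a positive
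weight. By Leibniz's rule, $I_j>0$ for $j\le\beta+1$.

Put $s=2n+\kappa$, $S=2n+\alpha+\beta+2$ and $\Delta_j=(2j+s)^2-1$. The recurrence
and differentiation formulas \cite[Section 4.5]{Szego} read, for $j\ge1$,
\begin{align*}
xr_j&=A_jr_{j+1}-\frac{\kappa(s-1)}{\Delta_j}r_j+C_jr_{j-1},\\
(1-x^2)r_j'&=-jA_jr_{j+1}+\frac{2\kappa j(j+s)}{\Delta_j}r_j+(j+s)C_jr_{j-1},
\end{align*}
with $A_j,C_j>0$. Integration by parts gives
$\int_{-1}^1[(1-x^2)r_j'-(q+Sx)r_j]\,w\,dx=0$. Since $\kappa=2q$, this becomes
\[
(j+S)A_jI_{j+1}=\frac{q(s-1)(2n+4\beta+3)}{\Delta_j}I_j+(j+\alpha-3\beta-2)C_jI_{j-1}.
\]
For $j\ge\beta+1$ both coefficients on the right are nonnegative. By induction,
$I_j\ge0$ for all $j$.

\subsection{Proof of Theorem \ref{t4}}

\emph{Part} (i) \emph{for $D<D_*$.} We may assume $D>1$. Then $M_\kappa<0$ on a
bounded set $Z$ of positive measure. Let $\mathcal B$ be the space of real Schwartz
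functions whose Fourier transforms are supported in $(-R/2,R/2)$.

This space is dense in the real space $L^2([0,\infty),|M_\kappa|dv)$. Indeed, if $f$
is orthogonal to $\mathcal B$, then $f|M_\kappa|\,dv$ is a tempered measure on a
half-line whose Fourier transform vanishes on an interval. That transform is the
boundary value of a function analytic in a half-plane, so it vanishes identically.
Approximating the indicator of $Z$, we find $\psi\in\mathcal B$ with
$\int_0^\infty\psi^2M_\kappa\,dv<0$.

Define $g_n\in\Phi_D(R)$ by $\hat g_n(t)=\psi(t-n)^2+\psi(-t-n)^2$. By
\eqref{poisson},
\[
(2n)^{-\kappa}\int_0^\pi g_n(\vartheta)\cos(n+j)\vartheta\,d\vartheta\to
\frac1{\Gamma(\kappa)}\int_j^\infty\psi(v)^2(v-j)^{\kappa-1}dv ,
\]
and the left side is $O((1+j)^{-2})$ uniformly in $n$. Lemma \ref{l1} (ii) and
dominated convergence give
$n^{-\delta}h_n(g_n)\to c\int_0^\infty\psi^2M_\kappa\,dv<0$.

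\medskip
\emph{Part} (i) \emph{for $D_*\le D<3q+1$ and $R=\pi$.} Now $2b$ is odd,
$\kappa>a\ge\frac32$, and $2\kappa<3q$. Fix an integer $J>\kappa+2b+1$ and a
nonzero function $\mu\ge0$ in $C_c^\infty(0,\frac12)$. Put $T=n^2$ and
\[
P(w)=w^J\int e^{-wr}\mu(r)\,dr,\qquad
\psi(z)=e^{i\pi z/2}P(iz/T)+e^{-i\pi z/2}P(-iz/T).
\]
Then $\psi$ is even, entire, of type at most $\pi/2$, rapidly decreasing on $\R$,
and real on both axes. So $\hat g_n(t)=\psi(\sqrt{t^2-n^2})^2$ defines a smooth
$g_n\in\Phi_D(\pi)$, and
\[
h_n(g_n)=\int_0^\infty\psi(z)^2\sigma_n(t)\,2z\,dz,\qquad t=\sqrt{z^2+n^2}.
\]
For $z\le4\ell$ we have $\psi^2=O(n^{-2J})$ and $\sigma_n=O(n^{2\kappa-1})$, so this
range contributes $o(1)$. For $z\ge4\ell$, both $\tau_n$ and the part of $E_n$
containing $U$ are $O(z^{2\delta-2})$, so they contribute $O(T^{2\delta})$.

Use Lemma \ref{l2} (iii) and
$1/\sin\pi s=-2i\sum_{j\,\mathrm{odd}}e^{ij\pi s}$, with $j\ge1$. The part of $E_n$
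containing $V$ then equals
\[
c\,\varepsilon_n\chi_n\,t^{-2b-1}(-it)^{\kappa-1}
\Bigl(\sum_{j\,\mathrm{odd}}j^{-\kappa}e^{ij\pi t}+o(1)\Bigr),
\]
where the error is bounded for $t\ge4\ell$ and tends to $0$ as $t/n\to\infty$. Put
$z=Tv$. Then $t-z\to1/(2v)$ and
\[
\psi(z)^2=2|P(iv)|^2+e^{i\pi z}P(iv)^2+e^{-i\pi z}P(-iv)^2 .
\]
After division by $\chi_nT^{\kappa-2b}$, the integrand is dominated by
$Cv^{\kappa-2b-1}|P(iv)|^2$. By the Riemann--Lebesgue lemma, only the product of the
term $j=1$ with the last term of $\psi^2$ survives in the limit. Therefore
\begin{equation}\label{cut}
h_n(g_n)=c\,\varepsilon_n\chi_nT^{\kappa-2b}(I+o(1))+O(T^{2\delta}),
\end{equation}
where
\[
I=\Im\int_0^\infty v^{-2b}(-iv)^{\kappa-1}e^{i\pi/(2v)}P(-iv)^2dv .
\]

To see that $I\ne0$, let $\nu=\kappa-1-2b+2J>0$ and
$L(w)=\int e^{-wr}(\mu*\mu)(r)\,dr$. Since $2b$ is odd, the substitution
$\omega=i/v$ and conjugate symmetry give
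\[
I=\pm\frac1{2i}\int_{-i\infty}^{i\infty}\omega^{-\nu-2}e^{\pi\omega/2}
L(1/\omega)\,d\omega .
\]
The function $L$ decreases rapidly in the closed right half-plane, so the path may
be moved to $\Re\omega=1$. Expand $L$ there, with $m_j=\int r^j(\mu*\mu)(r)\,dr$.
Termwise Laplace inversion yields
\[
I=\pm\pi\sum_{j\ge0}\frac{(-1)^jm_j\,(\pi/2)^{\nu+1+j}}{j!\,\Gamma(\nu+2+j)}.
\]
As $0<m_{j+1}<m_j$ and $\pi/2<\nu+2$, the terms alternate and strictly decrease in
modulus. So $I\neq0$.

Finally, $\chi_nT^{\kappa-2b}/T^{2\delta}\asymp n^{3q-2\kappa}\to\infty$, and
$\varepsilon_n$ alternates in sign. By \eqref{cut}, $h_n(g_n)<0$ for all large $n$
of one parity.

\medskip
\emph{Part} (ii). For odd $d$ this follows from \eqref{LM}, so let $d$ be even. By
Theorem \ref{t2}, $\kappa>\kappa_*\ge1$ and $\delta>0$. Fix a large constant $A$,
depending on $R$, $D$ and $\Md$, and let $n$ be large. Put
\[
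z_1=\begin{cases}An,&R<\pi,\\ n^2,&R=\pi,\end{cases}\qquad
t(z)=\sqrt{z^2+(n+2)^2},\qquad t_1=t(z_1).
\]
By Lemmas \ref{l2} (iii) and \ref{l3} (ii), for $t\in Q$ with $|t|\ge4\ell$,
\[
|E_n(t)|\le C\bigl(|t|^{-\kappa}+n^{-q}|t|^{2q-\kappa}\bigr)
|t|^{2\delta-2}e^{-\pi\Im t},
\]
where the second term is absent if $b=0$. We have $\kappa>q$. If $R=\pi$ and $b>0$,
we also have $2\kappa>3q$. Hence, uniformly for $An/2\le|t|\le2z_1$,
\begin{equation}\label{small}
|E_n(t)|=o(1)\,|t|^{2\delta-2}e^{-\pi\Im t}\qquad(n\to\infty).
\end{equation}

\emph{Step 1.} Let $\tilde\sigma_n$ equal $\sigma_n$ on $[0,t_1]$ and $\tau_n$ on
$(t_1,\infty)$. We claim that $\tilde\sigma_n\ge0$ everywhere, and that
\begin{equation}\label{lower}
\tilde\sigma_n(t)\ge c\,(t^2-n^2)^{\delta-1},\qquad t\ge n+2 .
\end{equation}
For $t\ge An$ this follows from Lemma \ref{l3} (i) and \eqref{small}.

For $t\le An$, suppose first that $\delta<1$, and write $t=\ell+v$. For $v\ge1$,
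Lemmas \ref{l2} (ii) and \ref{l3} give $|E_n(t)|\le Cn^{\delta-1}v^{-1}$ and
$\tau_n(t)\ge c(nv)^{\delta-1}$. So $\sigma_n\ge\frac12\tau_n$ when $v\ge v_0$,
for a constant $v_0$. Next, $M_\kappa>0$ on $(0,\infty)$, because it is a fractional
integral of $M_{\kappa_*}$, which is nonnegative and is positive on $(0,1)$. Lemma
\ref{l1} (ii) then gives $\sigma_n\ge cn^{\delta-1}$ on $[n+1,\ell+v_0]$. For
$t\le n+1$ only the coefficient $c_{n,n}>0$ occurs. Thus $\sigma_n\ge0$ on $[0,An]$,
and the bound in \eqref{lower} holds on $[n+1,An]$.

If $\delta\ge1$, apply what was just proved to some $\kappa_0\in(\kappa_*,a+1)$. As
a function of $t^2$, $\sigma_n$ is the Riemann--Liouville integral of order
$\kappa-\kappa_0$ of the kernel for $\kappa_0$. This proves the claim for $t\le An$
in this case too.

\emph{Step 2.} Let $g\in\Phi_D(R)$ and $\phi(z)=\hat g(t(z))$. This is an even
entire function of type at most $R$, bounded and nonnegative on $\R$. By Step 1, the
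first two terms of \eqref{split} add up to at least $cY$, where
\[
Y=\int_0^\infty\phi(z)(z^2+4n+4)^{\delta-1}z\,dz .
\]
Take for $\mathcal A$ the image under $t(z)$ of the quarter circle $|z|=z_1$. On
this circle $|t'(z)-1|\le(n+2)^2/z_1^2$, and hence
$\Im t\ge(1-2(n+2)^2/z_1^2)\Im z$. For both choices of $z_1$, it follows that
$\pi\Im t\ge R\Im z-C$. By \eqref{small}, the third term of \eqref{split} has
modulus at most
\begin{equation}\label{arc}
o(1)\,z_1^{2\delta-1}\int_{|z|=z_1,\ \Im z>0}|\phi(z)e^{iRz}|\,|dz| .
\end{equation}
For $f$ in the Hardy space $H^1$ of the upper half-plane, the integral of $|f|$ over
any semicircle centred at $0$ is at most $C\int_\R|f|$, by Carleson's embedding
theorem \cite[Chapter II]{Garnett}. Apply this to
\[
f(z)=\phi(z)e^{iRz}(z/z_1)^p(1-iz/z_1)^{-p-2},
\]
with a fixed integer $p\ge\max\{1,2\delta-1\}$. Considering $z\le z_1$ and
$z\ge z_1$ separately, we see that
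\[
z_1^{2\delta-1}(z/z_1)^p(1+z/z_1)^{-p-2}\le Cz(z^2+4n+4)^{\delta-1},\qquad z>0 .
\]
So \eqref{arc} is $o(1)Y$, uniformly in $g$. Hence $h_n(g)\ge(c-o(1))Y\ge0$ for
$n\ge n_0$.

\subsection{Proof of Theorem \ref{t1}}

Part (i) is contained in Theorem \ref{t4} (i). For odd $d$, Part (ii) follows from
\eqref{LM}. For even $d$ we may assume $\kappa_*<\kappa<a+1$. Theorem \ref{t4} (ii)
with $R=1$ takes care of all $n\ge n_0$. It remains to show, for each fixed $n$,
that $h_n\ge0$ on $\Phi_D(R)$ once $R$ is small. Constants may now depend on $n$,
but not on $R$.

Put $t_1=\ell+1$ and, for $g\in\Phi_D(R)$,
\[
X=\max_{t\in\C,\ |t|\le t_1}|\hat g(t)|,\qquad
Y=\int_{t_1}^\infty\hat g(t)\,t^{2\delta-1}dt .
\]
By \eqref{tau} and \eqref{split}, with $\mathcal A$ a quarter circle,
$h_n(g)\ge cY-CX$. Let $k$ be a fixed function whose Fourier transform is smooth,
compactly supported, and equal to $1$ on $[-1,1]$. Then
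$\hat g(t)=R\int_\R\hat g(s)k(R(t-s))\,ds$ for all complex $t$. For $Rt_1\le1$ this
gives
\[
X\le CR\int_0^\infty\frac{\hat g(s)}{(1+Rs)^2}\,ds
\le CRt_1X+CR^{\min\{1,2\delta\}}Y .
\]
For small $R$ we get $X\le CR^{\min\{1,2\delta\}}Y$, and so $h_n(g)\ge0$.

\end{document}
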